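\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ovr}{ovr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}

\title{The Length of Quantized Frames in Banach Spaces}
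\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how long a frame must be if its combinations with bounded integer coefficients are to form a net of the unit ball. All finite dimensional quotients of a Banach space $X$ have such frames of length proportional to their dimension if and only if $X^*$ has weak cotype $2$, and we find the sharp number of bits per dimension. For $\ell_p^n$, $1\le p<2$, the minimal length has order $n\ln\ln n$. We apply these results to the two problems posed by Casazza, Dilworth, Odell, Schlumprecht and Zs\'ak.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A signal stored by its quantized frame coefficients is cheap to decode, since the decoder only adds up integer multiples of fixed vectors. It is natural to ask how much storage this convenience costs. The unit ball of every $n$-dimensional normed space has a $\frac12$-net of at most $5^n$ points, so $O(n)$ bits suffice if the decoder may look up the answer in a table. The net can even be taken inside a lattice (\cite{Ro}, see also \cite{Da}), but this gives no bound on the coefficients of its points.

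In Euclidean space linear decoding costs only a constant factor. Lyubarskii and Vershynin \cite{LV} deduced from a theorem of Kashin \cite{Ka} that $\ell_2^n$ has a frame $(x_i)_{i=1}^{N}$, $N=2n$, such that every $x$ in the unit ball satisfies
\begin{equation}\label{E:1.1}
\Big\|x-\sum_{i=1}^N k_ix_i\Big\|\le\vp\quad\text{for some integers }|k_i|\le M,
\end{equation}
where $M$ depends only on $\vp$. Casazza, Dilworth, Odell, Schlumprecht and Zs\'ak \cite{CDOSZ}, continuing \cite{DOSZ}, developed quantization for frames in Banach spaces and ended with two problems. Problem 6.1 of \cite{CDOSZ} asks which $n$-dimensional spaces admit \eqref{E:1.1} with $\vp$ and $M$ fixed and with $N$ proportional to $n$, for instance $N=2n$. Problem 6.3 asks for a single infinite frame which does this for all initial segments of a given basis.

It is observed in \cite{CDOSZ} that Kashin's argument extends to quotients of $\ell_\infty^N$. By \cite{JS} this covers $\ell_p^n$ for $p\ge2$. The lower bounds in \cite{CDOSZ} concern stronger requirements: either the coefficients are bounded in an associated sequence space, or the frame is normalized and its whole zonotope has to be approximated. We know of no earlier superlinear lower bound for \eqref{E:1.1} itself. The difficulty is that the $x_i$ may be arbitrarily long and may cancel each other, while counting points gives only $N\ge cn$.

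In section \ref{S:2} we introduce the least length $N(X,\vp,M)$ in \eqref{E:1.1} and the least length $b(X,\vp)$ when the coefficients are $\pm1$. In section \ref{S:3} we bound both in terms of the outer volume ratio $\ovr(X)$. In particular, $N=2n$ is possible once $M\ge(C\ovr(X)/\vp)^8$.

In section \ref{S:4} we prove a matching lower bound. Let $V(X)$ be the supremum of $\ovr(Y)$ over the finite dimensional quotients $Y$ of a Banach space $X$. Then, for $\vp\le\frac12$,
\begin{equation}\label{E:1.2}
\sup_Y\frac{b(Y,\vp)}{\dim Y}=L+O(\ln 2L),\qquad L=\log_2\frac{V(X)}\vp.
\end{equation}
An unrestricted decoder needs $\log_2(1/\vp)+O(1)$ bits per dimension, so to first order the price of linearity is $\log_2V(X)$ bits per dimension. It follows that \emph{Problem 6.1 has a positive answer uniformly for the finite dimensional quotients of $X$ if and only if $X^*$ has weak cotype $2$}. The worst $n$-dimensional spaces need $(\frac12+o(1))\,n\log_2n$ bits.

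The bad quotients in section \ref{S:4} are random, and the argument says nothing about the classical spaces. These are treated in section \ref{S:5}, where a third order of growth appears:
\begin{equation}\label{E:1.3}
N(\ell_p^n,\vp,M)\asymp n\ln\Big(2+\frac{\ln n}{\ln 2M}\Big),\qquad 1\le p<2,
\end{equation}
with constants depending only on $p$ and $\vp$. For a fixed alphabet this is $n\ln\ln n$. The upper bound holds for every space with a $1$-unconditional basis. The lower bound rests on the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}. As an application, linear decoders miss the metric entropy of the Sobolev ball in $L_p(0,1)$, $p<2$, by a factor of exact order $\ln\ln(1/\vp)$.

Section \ref{S:6} deals with Problem 6.3. The answer is positive for every basis of $X$ if $X^*$ has weak cotype $2$. For the usual bases of $\ell_p$ and $L_p$ it is positive exactly when $p\ge2$. The last section lists what remains open.

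All spaces are real, and $B_X$ is the unit ball of $X$. We write $B_p^n$ for the unit ball of $\ell_p^n$, $|\cdot|$ for the Euclidean norm, and $\cN(K,D)$ for the least number of translates of $D$ which cover $K$. Convex bodies and ellipsoids are symmetric about $0$. The letters $c,C$ denote positive absolute constants which may change from line to line, and subscripts indicate dependence on parameters. We often use $\Vol(B_2^n)\le(5/\sqrt n)^n$.

\section{Frames with a bounded alphabet}\label{S:2}

A \emph{(Schauder) frame} of $X$ is a finite or infinite sequence $(x_i,f_i)$ in $X\times X^*$ with $x=\sum f_i(x)x_i$ for all $x\in X$.

\begin{defin}\label{D:2.1}
Let $\dim X<\infty$, $0<\vp<1$ and $M\in\N$. We call $(x_i)_{i=1}^N\subset X$ an \emph{$(\vp,M)$-quantizer} if \eqref{E:1.1} holds for every $x\in B_X$. The least length of an $(\vp,M)$-quantizer is $N(X,\vp,M)$. The least $N$ for which there are $x_1,\dots,x_N$ such that every $x\in B_X$ is within $\vp$ of a sum $\sum\pm x_i$ is $b(X,\vp)$.
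\end{defin}

Since $\vp<1$, a quantizer spans $X$, and so it is a frame for a suitable choice of functionals. In \cite{CDOSZ} the coefficients are multiples of a step $\delta$ and are bounded by a constant $C$. Replacing $x_i$ by $\delta x_i$ gives our formulation with $M=\lfloor C/\delta\rfloor$.

\begin{lem}\label{L:2.2}
Let $\dim X=n$.
\begin{enumerate}
\item[a)] Suppose that every $x\in B_X$ is within $\vp$ of a sum $\sum_{i=1}^rk_ix_i$ with integers $|k_i|\le M_i$, where $M_i\in\N$. Put $S=\sum\log_2M_i$. Then
$$b(X,\vp)\le S+3r\quad\text{and}\quad N(X,\vp,M)\le r+S/\log_2(M+1).$$
\item[b)] $n\le N(X,\vp,M)\le b(X,\vp)\le(3+\log_2M)N(X,\vp,M)$, and $b(X,\vp)\ge n\log_2(1/\vp)$.
\item[c)] $b(X,\vp^j)\le j\,b(X,\vp)$ and $N(X,\vp^j,M)\le jN(X,\vp,M)$ for $j\in\N$.
\item[d)] If $T:X\to Y$ is linear and $B_Y\subset T(B_X)\subset\kappa B_Y$, then $b(Y,\vp)\le b(X,\vp/\kappa)$.
\end{enumerate}
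\end{lem}

\begin{proof}
Every integer in $[-2^s,2^s]$ has the form $\pm\frac12+\sum_{j=0}^s\pm2^{j-1}$. This and expansion in base $M+1$ give (a). Part (b) follows from (a) and a comparison of volumes. For (c) quantize the rescaled error repeatedly, and for (d) apply $T$.
\end{proof}

The \emph{outer volume ratio} of an $n$-dimensional space $Y$ is
$$\ovr(Y)=\big(\Vol(E)/\Vol(B_Y)\big)^{1/n},$$
where $E$ is the ellipsoid of least volume containing $B_Y$. By John's theorem $1\le\ovr(Y)\le\sqrt n$. For any Banach space $X$ put
$$V(X)=\sup\{\ovr(Y): Y\text{ is a quotient of }X,\ 0<\dim Y<\infty\}.$$
By Santal\'o's inequality and its converse \cite{BM}, $\ovr(Y)$ is equivalent, up to absolute constants, to the usual volume ratio of $Y^*$. Therefore the theorem of Milman and Pisier (\cite{MiP}, \cite[Chapter 10]{Pi}) can be stated as follows:
\begin{equation}\label{E:2.1}
V(X)<\infty\iff X^*\text{ has weak cotype }2.
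\end{equation}
We use nothing else about weak cotype. The condition holds whenever $X^*$ has cotype $2$, for example if $X$ has type $2$ or is a $C(K)$-space.

\section{Quantization and outer volume ratio}\label{S:3}

We need two results from convex geometry. The first is the dual form of Kashin's theorem, with the dependence on $\eta$ which follows from \cite{GG}. (If $\eta m<1$, an orthonormal basis will do.)

\begin{thm}[\cite{Ka,GG}]\label{T:3.1}
For $0<\eta\le1$ and $m\in\N$ there are at most $(1+\eta)m$ vectors $u_i\in\R^m$ such that
$$B_2^m\subset\Big\{\sum a_iu_i:|a_i|\le1\Big\}\subset\frac C\eta B_2^m.$$
\end{thm}

The second is Pisier's regular form of Milman's ellipsoid.

\begin{thm}[{\cite[Theorem 7.13 and Corollary 7.16]{Pi}}]\label{T:3.2}
For every convex body $K\subset\R^n$ there are an ellipsoid $D$ and a subspace $F$, $\dim F\le n/2$, such that $D\subset CK+F$ and
$$\max\{\cN(K,tD),\,\cN(D,tK)\}\le e^{Cn/t}\quad\text{for all }t\ge1.$$
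\end{thm}

We cut the space into layers in which the unit ball contains a large ellipsoid. The layers are quantized in turn, and the error made in each is passed on to the later ones.

\begin{prop}\label{P:3.3}
Let $\dim X=n$, $v=\ovr(X)$, $0<\vp<1$ and $0<\eta\le1$. Then the hypothesis of Lemma \ref{L:2.2}(a) can be satisfied with
$$r\le(1+\eta)n\quad\text{and}\quad S\le(1+\eta)^2\,n\log_2\frac{Cv}{\eta^2\vp}.$$
\end{prop}

\begin{proof}
Identify $X$ with $\R^n$ so that $B_2^n$ is the ellipsoid of least volume containing $K=B_X$. Put $F_1=\R^n$. As long as $F_j\ne\{0\}$, apply Theorem \ref{T:3.2} to $K\cap F_j$ and call the resulting subspace $F_{j+1}$. Let $H_j=F_j\ominus F_{j+1}$, let $P_j$ be the orthogonal projection onto $H_j$, and put $n_j=\dim H_j$ and $K_j=P_j(K\cap F_j)$. Then $\frac12\dim F_j\le n_j\le2^{1-j}n$, and so $\sum jn_j\le4n$. Projecting the ellipsoid of Theorem \ref{T:3.2} and dividing it by $C$, we obtain an ellipsoid $D_j\subset H_j$ with
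$$D_j\subset K_j\subset B_2^n,\qquad\Vol(K_j)\le C^{n_j}\Vol(D_j).$$

Among parallel sections of a symmetric convex body the central one has the largest volume. Hence $\Vol(K\cap F_j)\le\Vol(K_j)\Vol(K\cap F_{j+1})$, and
$$\prod_j\Vol(D_j)\ge c^n\Vol(K)=(c/v)^n\Vol(B_2^n).$$
The product of the balls $2^{-j}(B_2^n\cap H_j)$ lies in $B_2^n$, so $\prod_j\Vol(B_2^{n_j})\le16^n\Vol(B_2^n)$. It follows that the product of all $n$ semi-axes of the $D_j$ is at least $(c/v)^n$. For $l\ge1$ let $H_{jl}$ be the span of the semi-axes of $D_j$ with length in $(2^{-l},2^{1-l}]$, and let $n_{jl}=\dim H_{jl}$. We have shown that
\begin{equation}\label{E:3.1}
\sum_{j,l}l\,n_{jl}\le n\log_2(Cv).
\end{equation}

Put $\rho_{jl}=\vp2^{-j-l}/(2l)$. In $H_{jl}$ take the vectors of Theorem \ref{T:3.1}, multiplied by $\eta\rho_{jl}/C$. By rounding coefficients toward zero, we see that each vector of $H_{jl}$ of length at most $2$ is within Euclidean distance $\rho_{jl}$ of an integer combination of them with coefficients at most
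$M_{jl}=\lfloor2C/(\eta\rho_{jl})\rfloor$ in absolute value. Altogether we have chosen $r\le(1+\eta)n$ vectors. Let $G_j\subset H_j$ be the set of sums over $l$ of these combinations. Since $\sum_l(2^l\rho_{jl})^2\le(\vp2^{-j})^2$,
\begin{equation}\label{E:3.2}
2B_2^n\cap H_j\subset G_j+\vp2^{-j}D_j\subset G_j+\vp2^{-j}K_j.
\end{equation}

Let $x\in K$. By \eqref{E:3.2} we can choose successively $g_j\in G_j$ and $w_j\in\vp2^{-j}(K\cap F_j)$ with
$$P_j(x-w_1-\dots-w_{j-1})=g_j+P_jw_j,$$
because the left side has length at most $2$. For $i>j$ we have $P_jw_i=0$. Thus $x-\sum w_j=\sum g_j$, and $\sum w_j\in\vp K$.

Finally, $\log_2l\le\eta l+\log_2(1/\eta)$, and therefore
$$S\le(1+\eta)\sum_{j,l}n_{jl}\Big(j+(1+\eta)l+\log_2\frac C{\eta^2\vp}\Big).$$
Now use \eqref{E:3.1} and $\sum jn_j\le4n$.
\end{proof}

\begin{thm}\label{T:3.4}
Let $\dim X=n$ and $v=\ovr(X)$.
\begin{enumerate}
\item[a)] If $0<\vp\le\frac12$ and $L=\log_2(v/\vp)$, then $b(X,\vp)\le n(L+2\log_2L+C)$.
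\item[b)] If $0<\vp<1$, $0<\eta\le1$ and $M\ge(Cv/(\eta^2\vp))^{4/\eta}$, then $N(X,\vp,M)\le(1+2\eta)n$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition \ref{P:3.3} with Lemma \ref{L:2.2}(a), taking $\eta=1/L$ for (a).
\end{proof}

\section{Quantization and weak cotype}\label{S:4}

Theorem \ref{T:3.4}(a) is sharp, including its leading constant, once we pass to quotients.

\begin{thm}\label{T:4.1}
Let $X$ be a Banach space, $0<\vp\le\frac12$ and $L=\log_2(V(X)/\vp)$. If $V(X)<\infty$, then
$$L-3\log_2L-C\le\sup_Y\frac{b(Y,\vp)}{\dim Y}\le L+2\log_2L+C,$$
where $Y$ runs over the nonzero finite dimensional quotients of $X$. If $V(X)=\infty$, the supremum is infinite.
\end{thm}

We use random quotients, a method which goes back to Gluskin \cite{Gl} and is surveyed in \cite{MT}. It will be applied to convex bodies $K\subset B_2^d$ with the following two properties, where $v,\beta\ge1$:
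\begin{align}
&\cN\big(K,(t/v)B_2^d\big)\le e^{\beta d/t}\quad\text{for all }t\ge1,\label{E:4.1}\\
&\max_{y\in K}\dist(y,F)\ge\tfrac12\quad\text{for all subspaces $F$ with }\dim F\le d/2.\label{E:4.2}
\end{align}
Distances in this section are Euclidean.

\begin{lem}\label{L:4.2}
Let $\alpha\ge1$, $\dim Z=n\ge2$ and $v=\ovr(Z)\ge V(Z)/\alpha$. Then $Z$ has a quotient of dimension $d=\lceil n/2\rceil$ whose unit ball, in suitable coordinates, lies in $B_2^d$ and satisfies \eqref{E:4.1} and \eqref{E:4.2}, with $\beta$ depending only on $\alpha$.
\end{lem}

\begin{proof}
Let $B_2^n$ be the ellipsoid of least volume containing $B_Z$. By John's theorem $\mathrm{Id}=\sum c_i\,y_i\otimes y_i$ with $y_i\in B_Z$, $c_i>0$ and $\sum c_i=n$. Let $D$ be the ellipsoid of Theorem \ref{T:3.2} for $B_Z$, with semi-axes $a_1\le\dots\le a_n$. Let $P$ be the orthogonal projection onto the span $H$ of the first $d$ axes, and put $K=P(B_Z)$.

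If $F\subset H$ and $\dim F\le d/2$, then $\sum c_i\dist(Py_i,F)^2=d-\dim F\ge n/4$. This proves \eqref{E:4.2}.

If an ellipsoid $\{x\in H:\langle Tx,x\rangle\le1\}$ contains $K$, then
$\tr T=\sum c_i\langle TPy_i,Py_i\rangle\le2d$, and so $\det T\le2^d$. Since $V(Z)\le\alpha v$, we get
$$(\sqrt2\,\alpha v)^{-d}\Vol(B_2^d)\le\Vol(K)\le e^{Cn}\Vol(PD).$$
Thus $a_1\cdots a_d\ge(c/(\alpha v))^d$. On the other hand, $\Vol(D)\le e^{Cn}\Vol(B_Z)$ gives $a_1\cdots a_n\le(C/v)^n$. Hence
$$a_d^{\,n-d}\le a_{d+1}\cdots a_n\le(C\alpha)^nv^{-(n-d)}.$$
As $n-d\ge n/3$, we conclude that $PD\subset(C\alpha^3/v)B_2^d$. Theorem \ref{T:3.2} now gives \eqref{E:4.1} for $t\ge C\alpha^3$. For smaller $t$, cover each ball of radius $C\alpha^3/v$ by $(3C\alpha^3)^d$ balls of radius $1/v$ and increase $\beta$.
\end{proof}

The frame vectors are arbitrary, so they cannot be included in a union bound. In the next proof we eliminate them by using the linear relations among the sign patterns.

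\begin{prop}\label{P:4.3}
Let $K\subset B_2^d$ satisfy \eqref{E:4.1} and \eqref{E:4.2}. Let $0<\vp\le\frac12$, $L=\log_2(v/\vp)$, and let $m$ be an integer with $1\le m\le d/(4L^2)$. Then the space with unit ball $K$ has an $m$-dimensional quotient $Y$ with
$$b(Y,\vp)\ge m\Big(L-\frac32\log_2\frac dm-C_\beta\Big).$$
\end{prop}

\begin{proof}
Put $t=d/m$. If $t\ge v/16$, the bound $b(Y,\vp)\ge m\log_2(1/\vp)$ suffices. So assume $t<v/16$. Let $N$ be the integer part of the claimed lower bound, where $C_\beta\ge4$ will be chosen below. We may assume $N\ge1$. With $s=\lceil d/2\rceil$ we have
\begin{equation}\label{E:4.3}
N\le mL\le s/(2L)\le s/2.
\end{equation}
By \eqref{E:4.1} there is a set $\cW\subset K$ with $\#\cW\le e^{\beta m}$ such that each point of $K$ is within $2t/v\le\frac18$ of $\cW$.

Let $G$ be an $m\times d$ matrix with independent standard Gaussian entries. Since $\mathbb E\|G\|\le2\sqrt d$, with probability at least $\frac12$ the matrix $G$ is onto and $\|G\|\le4\sqrt d$. Consider such a $G$, let $Y$ be $\R^m$ with unit ball $G(K)$, and suppose that $b(Y,\vp)\le N$. Then there is an $m\times N$ matrix $A$ such that for each $y\in\cW$ we can write $Gy=A\sigma+\vp Gz$ with $\sigma\in\{\pm1\}^N$ and $z\in K$. Choose $w\in\cW$ with $|z-w|\le2t/v$, and put $p(y)=y-\vp w$. Then
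\begin{equation}\label{E:4.4}
|p(y)|\le2,\qquad|Gp(y)-A\sigma|\le8\vp t\sqrt d/v.
\end{equation}

Let $\dim F\le d/2$ and $h=\max_{y\in K}\dist(y,F)\ge\frac12$. Some $y\in\cW$ has $\dist(y,F)\ge h-\frac18$, and for this $y$
$$\dist(p(y),F)\ge(1-\vp)h-\tfrac18\ge\tfrac18.$$
We can therefore select $s$ vectors $p(y)$, each at distance at least $\frac18$ from the span of the preceding ones. Let $P$ be the $d\times s$ matrix with these columns, and let $\Sigma$ be the $N\times s$ matrix of the corresponding sign vectors. Then
\begin{equation}\label{E:4.5}
\det(P^TP)\ge64^{-s},\qquad\tr(P^TP)\le4s.
\end{equation}
For each sign matrix $\Sigma$ fix in advance an $s\times(s-N)$ matrix $U$ with orthonormal columns and $\Sigma U=0$. Put $\nu=m(s-N)$ and $\rho=12\vp t^{3/2}/v$. By \eqref{E:4.3} and \eqref{E:4.4}, the Hilbert--Schmidt norm satisfies
\begin{equation}\label{E:4.6}
\|GPU\|_{HS}=\|(GP-A\Sigma)U\|_{HS}\le8\vp t\sqrt{ds}/v\le\rho\sqrt\nu.
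\end{equation}

Now fix $\Sigma$, and fix a matrix $P$ with columns in $\cW-\vp\cW$ which satisfies \eqref{E:4.5}. We estimate the probability that $\|GPU\|_{HS}\le\rho\sqrt\nu$. The $m$ rows of $GPU$ are independent Gaussian vectors with covariance $\Gamma=U^TP^TPU$. Complete $U$ to an orthogonal matrix. Fischer's determinant inequality and the inequality between the arithmetic and geometric means give
$$64^{-s}\le\det\Gamma\cdot(4s/N)^N\le\det\Gamma\cdot e^{4s}.$$
So the density of $GPU$ on $\R^\nu$ is at most $C^{ms}$, and the probability in question is at most $C^{ms}\rho^\nu$. Since $1/\rho\le2^L$ and $NL\le s$, we have $\rho^\nu\le(2\rho)^{ms}$.

There are at most $e^{2\beta ms}2^{Ns}$ pairs $(P,\Sigma)$. The probability that $\|GPU\|_{HS}\le\rho\sqrt\nu$ for at least one of them is thus at most
$$\big(Ce^{2\beta}\,2^{N/m}\rho\big)^{ms}\le\big(12\,Ce^{2\beta}\,2^{-C_\beta}\big)^{ms},$$
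which is less than $\frac12$ if $C_\beta$ is large. In view of \eqref{E:4.6}, some $G$ gives $b(Y,\vp)\ge N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4.1}]
Let $V(X)<\infty$. The upper bound is Theorem \ref{T:3.4}(a). For the lower bound choose a quotient $Z$ of finite dimension $n$ with $v=\ovr(Z)\ge V(X)/2$. Put $d=\lceil n/2\rceil$ and $L'=\log_2(v/\vp)$, so that $\max(1,L-1)\le L'\le L$.

If $d<4L'^2$, then $v\le\sqrt n\le3L'$, and $b(Z,\vp)\ge n\log_2(1/\vp)$ is enough. Otherwise apply Lemma \ref{L:4.2} with $\alpha=2$, and then Proposition \ref{P:4.3} with $m=\lfloor d/(4L'^2)\rfloor$, noting that $d/m\le8L'^2$.

If $V(X)=\infty$, apply the finite case to the finite dimensional quotients of $X$.
\end{proof}

\begin{cor}\label{C:4.4}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[a)] $X^*$ has weak cotype $2$.
\item[b)] For all $0<\vp<1$ and $\lambda>1$ there is an $M$ such that $N(Y,\vp,M)\le\lambda\dim Y$ for every finite dimensional quotient $Y$ of $X$.
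\item[c)] The inequality in (b) holds for some $0<\vp<1$, $\lambda$ and $M$ and all such $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{E:2.1} and Theorem \ref{T:3.4}(b), (a) implies (b), which implies (c). If (c) holds, then $b(Y,\frac12)/\dim Y$ is bounded by Lemma \ref{L:2.2}. So $V(X)<\infty$ by Theorem \ref{T:4.1}.
\end{proof}

\begin{cor}\label{C:4.5}
$\displaystyle\max_{\dim Y=m}b(Y,\tfrac12)=\tfrac12m\log_2m+O(m\ln\ln m)$ as $m\to\infty$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{T:3.4}(a), since $\ovr(Y)\le\sqrt m$. For the lower bound let $d=\lceil16m(\log_2m)^2\rceil$ and $Z=\ell_1^{2d}$. Then $c\sqrt d\le\ovr(Z)\le V(Z)\le\sqrt{2d}$. So Lemma \ref{L:4.2} applies with an absolute $\alpha$, and Proposition \ref{P:4.3} applies with $\frac12\log_2m-C\le L\le2\log_2m$.
\end{proof}

\section{Quantization in $\ell_p^n$}\label{S:5}

For $p\ge2$ the inclusions $n^{-1/p}B_\infty^n\subset B_p^n\subset n^{1/2-1/p}B_2^n$ show that $\ovr(\ell_p^n)\le C$, so Theorem \ref{T:3.4} gives quantizers of length $2n$. For $p<2$ the answer is as follows.

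\begin{thm}\label{T:5.1}
Let $1\le p<2$ and $0<\vp<1$. For all $n,M\in\N$,
$$c_{p,\vp}\,n\ln\Big(2+\frac{\ln n}{\ln2M}\Big)\le N(\ell_p^n,\vp,M)\le C_\vp\,n\ln\Big(2+\frac{\ln n}{\ln2M}\Big).$$
The upper bound holds for every $n$-dimensional space with a $1$-unconditional basis. In particular, $b(\ell_p^n,\vp)$ has order $n\ln\ln n$.
\end{thm}

For the upper bound we show that $2n$ ternary digits can represent large integer entries exactly, provided there are few of them. The peeling argument is borrowed from the theory of expander codes (cf.\ \cite{SS}).

\begin{lem}\label{L:5.2}
There is an absolute constant $a\in\N$ with the following property. For all integers $n\ge1$ and $T\ge2$ there are at most $2n$ vectors in $\Z^n$ such that every $z\in\Z^n$ with $\|z\|_\infty\le T$ and $\#\supp(z)\le n/T^a$ is a combination of them with coefficients in $\{-1,0,1\}$.
\end{lem}

\begin{proof}
We may assume $n\ge T^a$. Let $\Delta=T+2$. Form a bipartite graph whose vertices are $n$ \emph{rows} and $\Delta$ groups of $\lfloor n/\Delta\rfloor$ \emph{columns}. Each row is joined to one column of each group, chosen uniformly and independently. Any $q$ prescribed edges are all present with probability at most $(2\Delta/n)^q$. For $1\le w\le10n/T^a$ and $q=\lceil21w/20\rceil$, the probability that some $w$ vertices span at least $q$ edges is at most
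$$\binom{2n}w\binom{w^2}q\Big(\frac{2\Delta}n\Big)^q\le\Big(\frac{6n}w\Big)^w\Big(\frac{6\Delta w}n\Big)^q\le\Big(C\Delta^2\Big(\frac wn\Big)^{1/20}\Big)^w\le3^{-w},$$
if $a$ is large. So we can fix a graph in which
\begin{equation}\label{E:5.1}
\text{any $w$ vertices, $1\le w\le10n/T^a$, span fewer than $21w/20$ edges.}
\end{equation}

Let $I$ be a nonempty set of at most $n/T^a$ rows. Call an edge at $i\in I$ \emph{blocked} if it begins a non-backtracking walk of length $2$ or $4$ from $i$ to a vertex of $I$, possibly $i$ itself. We claim that some $i\in I$ has at most two blocked edges. Otherwise choose for each $i\in I$ three such walks with distinct first edges. Their union has $w\le10\#I$ vertices. In it the vertices of $I$ have degree at least $3$ and the others have degree at least $2$. It therefore has at least $w+\#I/2\ge21w/20$ edges, contrary to \eqref{E:5.1}.

By the claim we can list $\supp(z)$ as $i_1,i_2,\dots$ so that $i_j$ has at least $T$ edges which are not blocked with respect to $\{i_j,i_{j+1},\dots\}$. Choose $|z_{i_j}|$ of these edges, and say that $i_j$ \emph{owns} their columns. No column $\xi$ has two owners $i_j,i_l$ with $j<l$, because the walk $i_j,\xi,i_l$ would block a chosen edge. Also, a row $r$ is adjacent to at most one column owned by a row other than $r$. Indeed, two such columns $\xi\ne\xi'$, with owners $i_j,i_l$ and $j\le l$, would give the blocking walk $i_j,\xi,r,\xi',i_l$.

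Put $k_\xi=\operatorname{sign}z_i$ if $i$ owns $\xi$, and $k_\xi=0$ if $\xi$ has no owner. If $B$ is the row-column incidence matrix of the graph, then $z-Bk\in\{-1,0,1\}^n$. So the columns of $B$ and the unit vectors have the required property.
\end{proof}

\begin{prop}\label{P:5.3}
Let $\kappa\ge1$ and $n,M\in\N$. There are at most $C_\kappa n\ln(2+\ln n/\ln2M)$ vectors in $\Z^n$ such that every $z\in\Z^n$ with $\|z\|_1\le\kappa n$ is a combination of them with integer coefficients in $[-M,M]$.
\end{prop}

\begin{proof}
Put $u_1=\lceil\log_2(2M\kappa^2)\rceil+2a$ and $u_{j+1}=u_j+\lfloor u_j/(2a)\rfloor$. Let $J$ be the first index with $2^{u_J}>\kappa n$. Since $u_{j+1}\ge(1+\frac1{4a})u_j$, we have $J\le C_\kappa\ln(2+\ln n/\ln2M)$. Cut the binary expansions of the $|z_i|$ at the places $u_j$ and restore the signs. This gives
$$z=z^{(0)}+\sum_{1\le j<J}2^{u_j}z^{(j)},\qquad\|z^{(0)}\|_\infty<2^{u_1},\quad\|z^{(j)}\|_\infty<T_j:=2^{u_{j+1}-u_j}.$$
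Each coordinate of $z^{(0)}$ has at most $C_\kappa$ digits in base $M+1$. For $j\ge1$,
$$\#\supp(z^{(j)})\le\kappa n2^{-u_j}\le n2^{-u_j/2}\le n/T_j^a,$$
so Lemma \ref{L:5.2} represents $z^{(j)}$ by at most $2n$ vectors which do not depend on $z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:5.1}]
By Lozanovskii's theorem (see \cite[Chapter 3]{Pi}), a $1$-unconditional basis can be rescaled so that $\|x\|_1/n\le\|x\|\le\|x\|_\infty$. Given $\|x\|\le1$, round the coordinates of $x/\vp$ toward zero. This gives $z\in\Z^n$ with $\|x-\vp z\|\le\vp$ and $\|z\|_1\le n/\vp$. Apply Proposition \ref{P:5.3} with $\kappa=1/\vp$.
\end{proof}

We turn to the lower bound. For a lattice $\Lambda$ in a Euclidean space, $\det\Lambda$ denotes its covolume in its own span, and $\det\{0\}=1$. Sublattices may have any rank.

\begin{thm}[Reverse Minkowski theorem \cite{RS}]\label{T:5.4}
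Let $\cL$ be a lattice of rank at most $N$ all of whose sublattices have determinant at least $1$. Then $\sum_{y\in\cL}\exp(-C\ln^2(2N)\,|y|^2)\le\frac32$. In particular, $\cL$ has at most $\frac32\exp(C\rho^2\ln^2(2N))$ points of length at most $\rho$.
\end{thm}

We attach to a quantizer a lattice of rank $N$. At each scale $R$, Theorem \ref{T:5.4} confines the relevant coefficient vectors to few cosets of one sublattice. To reach the sparse vectors of $B_p^n$, this sublattice must have a large determinant. This in turn uses up an amount of rank proportional to $n$ each time $R$ is squared. The sublattices which occur are those of the canonical filtration, as in \cite{RS}, but we only need their extremal property.

\begin{proof}[Proof of the lower bound in Theorem \ref{T:5.1}]
By Lemma \ref{L:2.2}(c) we may take $\vp=\frac12$. Let $N=N(\ell_p^n,\frac12,M)$. Since $N\ge n$, we may assume that $n$ is large. We may also assume $N\le n\ln n$. Put
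$$\gamma=\frac1p-\frac12\in\Big(0,\frac12\Big],\qquad K=n^{1/p}B_p^n\subset nB_1^n.$$
Let $A$ be the $n\times N$ matrix whose columns are $n^{1/p}$ times the vectors of a shortest quantizer. Define
$$\cL=\{(k,Ak):k\in\Z^N\}\subset\R^{N+n},\qquad\cS=\{(k,Ak)\in\cL:\|k\|_\infty\le M,\ Ak\in2K\}.$$
Then
\begin{equation}\label{E:5.2}
K\subset\{Ak:(k,Ak)\in\cS\}+\tfrac12K.
\end{equation}
A sublattice $\Lambda\subset\cL$ is the graph of $A$ over a sublattice $\Lambda_0\subset\Z^N$, and $\det\Lambda_0\ge1$. If $W=\spa\Lambda_0$ and $s_i$ are the singular values of $A|_W$, then
\begin{equation}\label{E:5.3}
\det\Lambda=\det\Lambda_0\prod_i(1+s_i^2)^{1/2}\ge\prod_i\max(1,s_i).
\end{equation}
For $R>1$ put
$$\Psi(R)=\max_{\Lambda\subset\cL}\Big(\rank\Lambda-\frac{\ln\det\Lambda}{2\ln R}\Big).$$
The maximum exists, since only finitely many sublattices have determinant below a given bound. By \eqref{E:5.3}, $0\le\Psi(R)\le N$.

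Put $R_0=(M\ln n)^{4/\gamma}\ge(M\ln n)^8$. We claim that if $R_0\le R\le n$ and $\Lambda$ attains the maximum in $\Psi(R)$, then
\begin{equation}\label{E:5.4}
\ln\det\Lambda\ge\frac\gamma8\,n\ln R.
\end{equation}

\emph{Step 1: $\cS$ meets at most $\exp(Cn\ln n/R)$ cosets of $\Lambda$.} By maximality $\Lambda=\cL\cap\spa\Lambda$. So the orthogonal projection of $\cL$ onto $\Lambda^\perp$ is a lattice $\cL'$ whose points correspond to the cosets of $\Lambda$. A sublattice of $\cL'$ of rank $j$ is the projection of a sublattice $\Lambda'\supset\Lambda$ of rank $\rank\Lambda+j$. Its determinant is $\det\Lambda'/\det\Lambda$, which is at least $R^{2j}$, again by maximality. Thus Theorem \ref{T:5.4} applies to $R^{-2}\cL'$.

Divide $\cS$ into classes according to the integer vector obtained by rounding $Ak/R$ toward zero. This vector has $\ell_1$-norm at most $2n/R$, so there are at most $(2n+1)^{2n/R}$ classes. Within a class, $|A(k-k')|\le2R\sqrt n$ and $|k-k'|\le2M\sqrt N\le2R\sqrt n$. So each class has diameter at most $3R\sqrt n$. By Theorem \ref{T:5.4} it meets at most $\frac32\exp(Cn\ln^2n/R^2)$ cosets. Since $\ln n\le R\le n$, Step 1 follows.

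\emph{Step 2: a covering of $K$.} Let $W$ correspond to $\Lambda$ as in \eqref{E:5.3}, and put $\cE=A(W\cap2M\sqrt NB_2^N)$. If two points of $\cS$ lie in the same coset, then $A(k-k')\in\cE$. By \eqref{E:5.2} and Step 1,
$$K\subset\cJ+\cE+\tfrac12K\quad\text{with}\quad\ln\#\cJ\le Cn\ln n/R.$$
Iterate this inclusion $\lceil\log_2n\rceil$ times. Since $\cE$ is convex and $K\subset nB_2^n$, we obtain
\begin{equation}\label{E:5.5}
K\subset\cJ'+2\cE+B_2^n\quad\text{with}\quad\ln\#\cJ'\le Cn\ln^2n/R\le n/\sqrt R.
\end{equation}

\emph{Step 3: more than $n/2$ singular values of $A|_W$ exceed $R^{\gamma/4}$.} Suppose not. Then there is a subspace $F\subset\R^n$ with $\dim F\le n/2$ and
$$2\cE+B_2^n\subset F+\rho B_2^n,\qquad\rho=5MR^{\gamma/4}\sqrt N.$$
Let $s=\lceil n/\sqrt R\rceil\le2n/\sqrt R\le n/4$. For every subspace $F'$ of dimension at most $3n/4$, the unit vectors satisfy $\sum_i\dist(e_i,F')^2\ge n/4$. So we can choose $i_1,\dots,i_s$ such that each $e_{i_j}$ has Euclidean distance at least $\frac12$ from $F+\spa(e_{i_l}:l<j)$.

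Let $P$ be the orthogonal projection onto $(F+\spa(e_{i_j}:j\le s))\ominus F$. The body $K$ contains the cube $\{\sum_ja_je_{i_j}:|a_j|\le(n/s)^{1/p}\}$. Hence $P(K)$ has $s$-dimensional volume at least $(n/s)^{s/p}$. By \eqref{E:5.5}, $P(K)$ is covered by at most $e^s$ balls of radius $\rho$. Comparing volumes gives $(n/s)^{1/p}\le5e\rho/\sqrt s$, and thus
$$\tfrac12R^{\gamma/2}\le(n/s)^\gamma\le25eMR^{\gamma/4}\sqrt{\ln n}.$$
For large $n$ this contradicts $R^{\gamma/4}\ge M\ln n$. This proves Step 3, and \eqref{E:5.4} follows by \eqref{E:5.3}.

Using the same $\Lambda$ as a competitor in $\Psi(R^2)$, we find
$$\Psi(R^2)\ge\Psi(R)+\frac{\ln\det\Lambda}{4\ln R}\ge\Psi(R)+\frac{\gamma n}{32}\qquad(R_0\le R\le n).$$
Apply this to those of $R_0,R_0^2,R_0^4,\dots$ which do not exceed $n$. Since $0\le\Psi\le N$,
\begin{equation}\label{E:5.6}
N\ge\frac{\gamma n}{32}\log_2\frac{\gamma\ln n}{4\ln(M\ln n)}.
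\end{equation}
Finally let $x=\ln n/\ln2M\le\log_2n$. If $x\ge1$, then
$$\frac{\ln n}{\ln(M\ln n)}\ge\frac12\min\Big(x,\frac{\ln n}{\ln\ln n}\Big)\ge c\sqrt x.$$
So \eqref{E:5.6} proves the theorem when $x\ge C_p$. For $x<C_p$ the bound $N\ge n$ suffices.
\end{proof}

Let $\mathcal K_p$ be the set of absolutely continuous $f$ on $[0,1]$ with $\|f\|_p+\|f'\|_p\le1$. For every $1\le p<\infty$ its $\vp$-entropy in $L_p$ has order $1/\vp$ \cite{BS}. Linear decoders attain this order only for $p\ge2$.

\begin{cor}\label{C:5.5}
As $\vp\to0$, the least number of functions in $L_p$ whose signed sums form an $\vp$-net for $\mathcal K_p$ has order $\vp^{-1}$ if $2\le p<\infty$, and order $\vp^{-1}\ln\ln\vp^{-1}$ if $1\le p<2$.
\end{cor}

\begin{proof}
The $n$ tent functions on the intervals $[\frac{i-1}n,\frac in]$ span a $1$-complemented copy of $\ell_p^n$, whose ball of radius $c/n$ lies in $\mathcal K_p$. So at least $b(\ell_p^n,\frac12)$ functions are needed, where $n=\lfloor c/(2\vp)\rfloor$.

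Conversely, let $E_j$ be the averaging operator over the dyadic intervals of length $2^{-j}$, and let $E_{-1}=0$. For $f\in\mathcal K_p$ and $j\ge0$ we have $\|f-E_jf\|_p\le2^{-j}$. Hence $(E_j-E_{j-1})f$ has norm at most $3\cdot2^{-j}$, and it lies in a copy of $\ell_p^{2^j}$. For $0\le j\le J$ quantize this ball with relative error $4^{j-J-1}$. The total error is at most $3\cdot2^{-J}$. By Lemma \ref{L:2.2}(c) we use at most $\sum_{j\le J}2(J+1-j)\,b(\ell_p^{2^j},\frac12)$ functions. Theorems \ref{T:3.4} and \ref{T:5.1} finish the proof.
\end{proof}

\begin{remark}\label{R:5.6}
Discrete John theorems \cite{TV,HK,So} cover the lattice points of a convex body in $\R^n$ by a progression $\{\sum k_ix_i:|k_i|\le M_i\}$ of rank at most $n$. In \cite{HK} the loss in size is $n^{O(n)}$, and Lovett and Regev \cite{LR} showed that random lattices are badly approximated by progressions. Let us allow arbitrary rank and measure size by $\prod(2M_i+1)$. The set $\Z^n\cap nB_1^n$ has at most $8^n$ points, but the least size of a progression containing it is $(\ln n)^{\Theta(n)}$. The upper bound is Proposition \ref{P:5.3}. For the lower bound, doubling the $M_i$ gives a progression which contains $\Z^n\cap2nB_1^n$. Every point of $2nB_1^n$ is within $\ell_1$-distance $n$ of this set, so Lemma \ref{L:2.2}(a) and Theorem \ref{T:5.1} apply.
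\end{remark}

\section{The infinite dimensional case}\label{S:6}

Let $X$ have a basis $(e_i)$ with coordinate functionals $(e_i^*)$ and basis constant $\kappa$. Put $X_n=\spa(e_i:i\le n)$.

\begin{defin}\label{D:6.1}
A frame $(x_i,f_i)_{i\in\N}$ of $X$ is \emph{$(\vp,M,\lambda)$-adapted} to $(e_i)$ if \eqref{E:1.1} holds with $N=\lfloor\lambda n\rfloor$ for every $n$ and every $x\in B_{X_n}$.
\end{defin}

This is the property asked for in \cite[Problem 6.3]{CDOSZ}.

\begin{thm}\label{T:6.2}
Let $X$ and $(e_i)$ be as above.
\begin{enumerate}
\item[a)] If $X^*$ has weak cotype $2$, then for all $0<\vp<1$ and $\lambda>1$ there is an $(\vp,M,\lambda)$-adapted frame for some $M$.
\item[b)] Let $0<\vp<1/\kappa$. An $(\vp,M,\lambda)$-adapted frame exists for some $M$ and $\lambda$ if and only if $\sup_nb(X_n,\frac12)/n<\infty$.
\item[c)] For $1\le p<2$, the unit vector basis of $\ell_p$ and the Haar basis of $L_p$ have no adapted frame with $\vp<1$. No basis of $\ell_1$ or $L_1$ has an adapted frame with $\vp<1/\kappa$.
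\end{enumerate}
\end{thm}

\begin{proof}
Let $0<\eta<1$. Any sequence $(y_i)$ in $X$ can be enlarged to a frame in which $y_i$ has index at most $(1+\eta)i$. Indeed, pair each $y_i$ with the zero functional, and after every $\lceil1/\eta\rceil$ of them insert the next pair $(e_j,e_j^*)$. So we only have to construct the quantizing vectors.

(a) Choose $\eta$ with $(1+\eta)^4\le\lambda$. Put $n_j=0$ for $j\le0$, and $n_{j+1}=n_j+\max(1,\lfloor\eta n_j\rfloor)$ for $j\ge0$. Since $n_{j+1}\ge(1+\eta/2)n_j$, there is an $h\in\N$ with $\sum_{j\le J-h}n_j\le\eta n_J$ for all $J$. Let $Y_j=\spa(e_i:n_{j-1}<i\le n_j)$.

Each nonzero $Y_j$ and $X_n$ is the range of a projection of norm at most $2\kappa$. It is therefore $2\kappa$-isomorphic to a quotient of $X$, and its outer volume ratio is at most $2\kappa V(X)$. Put $\vp'=\vp/(2\kappa(h+1))$. By Theorem \ref{T:3.4}(b) there is one $M$ such that each of these spaces has an $(\vp',M)$-quantizer of length at most $1+\eta$ times its dimension. At stage $J=1,2,\dots$ we list the quantizers of $Y_J$ and of $X_{n_{J-h}}$, multiplied by $2\kappa$.

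Let $x\in B_{X_n}$, where $n_{J-1}<n\le n_J$. Then $x$ is the sum of its components in $X_{n_{J-h}},Y_{J-h+1},\dots,Y_J$, each of norm at most $2\kappa$. Quantizing them separately gives an error of at most $\vp$ and uses only the first $J$ stages. These contain at most
$(1+\eta)(n_J+\eta n_J)\le(1+\eta)^3n$ vectors.

(b) If the supremum is finite, list shortest $(\vp,1)$-quantizers of $X_1,X_2,X_4,\dots$ one after the other. By Lemma \ref{L:2.2} the one for $X_{2^j}$ has length $O(2^j)$, which gives an adapted frame. Conversely, applying the $n$-th basis projection to an adapted frame gives $N(X_n,\kappa\vp,M)\le\lambda n$, and we use Lemma \ref{L:2.2} again.

(c) The first two bases are monotone, and for both of them $X_{2^j}$ is isometric to $\ell_p^{2^j}$. So (b) and Theorem \ref{T:5.1} apply. For a basis of $\ell_1$ or $L_1$, the spaces $X_n^*$ are uniformly isomorphic to uniformly complemented subspaces of an $L_\infty$-space. By a theorem of Bourgain \cite{Bo}, such spaces contain uniformly isomorphic copies of $\ell_\infty^m$ with $m\ge c_\kappa n$. So $X_n$ has a quotient which is $C_\kappa$-isomorphic to $\ell_1^m$. By Lemma \ref{L:2.2}(c),(d) and Theorem \ref{T:5.1}, $b(X_n,\frac12)/n\to\infty$.
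\end{proof}

\section{Concluding remarks and open problems}\label{S:7}

Remark 6.2 of \cite{CDOSZ} leaves undecided whether a short quantizer makes $X$ uniformly isomorphic to a quotient of $\ell_\infty^N$, as it does in Kashin's construction. It does not. The trace classes $S_1^d$ have uniformly bounded cotype $2$ constants \cite{TJ}. So by Theorem \ref{T:3.4} the spaces of $d\times d$ matrices with the operator norm have quantizers of length $2d^2$, with $M$ independent of $d$. But the $S_1^d$ do not embed uniformly into $L_1$ (see \cite{GL}).

Corollary \ref{C:4.4} is a statement about all quotients of a space. We have not found a geometric formula for $b(X,\frac12)$ for each individual $X$, and the outer volume ratio cannot provide one. Indeed, $\ovr(\ell_1^n)$ has the largest possible order, while $b(\ell_1^n,\frac12)$ is far below the maximum in Corollary \ref{C:4.5}. The spaces for which we reach that maximum are random.

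\begin{prob}
Find explicit $n$-dimensional spaces with $b(X,\frac12)\ge cn\ln n$. Is $S_1^d$, with $n=d^2$, an example?
\end{prob}

One can also consider subspaces in place of quotients. Suppose that $b(Y,\frac12)\le\lambda\dim Y$ for some $\lambda$ and all finite dimensional $Y\subset X$. By Theorem \ref{T:5.1} and the Maurey--Pisier theorem \cite{MP}, $X$ then has type $p$ for every $p<2$. By Theorem \ref{T:3.4}, type $2$ is sufficient for this property.

\begin{prob}
Does this property characterize the spaces of weak type $2$?
\end{prob}

\end{document}
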